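\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\dimp}{\dim_{\mathrm P}}
\newcommand{\dimb}{\overline{\dim}_{\mathrm B}}

\begin{document}

\title[Uniform dimension results for Markov processes: a short proof]
{A short proof of the uniform dimension results for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun, Xiao, Xu and Zhai on the
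uniform Hausdorff and packing dimensions of the images of a Markov process.
One count of the space-time boxes met by the graph gives the upper bound,
the lower bound and the critical case together. It uses only the simple
Markov property, and it shows that two of the three conditions in the
original theorem can be dropped. Self-similar and stable-type processes are
treated as examples.
\end{abstract}

\maketitle

\section{Preliminaries}

How a random path changes the dimension of a set of times is a classical
question; accounts of it are given in \cite{MP,X04}. For a strictly
$\alpha$-stable L\'evy process $X$ in $\R^d$ with $\alpha\le d$, and a fixed
Borel set $E\subseteq\R_+=[0,\infty)$, the answer goes back to Blumenthal and
Getoor \cite{BG}:
\begin{equation}\label{eq:BG}
\dimh X(E)=\alpha\dimh E\quad\text{a.s.}
\end{equation}
We write $\dimh$, $\dimp$ and $\dimb$ for the Hausdorff, packing and upper
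box dimensions \cite{Fal}. Such a formula is called uniform if one null set
serves for all $E$. Uniformity in \eqref{eq:BG} is due to Kaufman \cite{K}
for planar Brownian motion, and to Hawkes \cite{H1} and Hawkes and Pruitt
\cite{HP} for stable processes. The version for $\dimp$ is due to Perkins and
Taylor \cite{PeT}.

Sun, Xiao, Xu and Zhai \cite[Theorem 3.3]{SXXZ} carried these results over to
Markov processes that scale only approximately, with an index $H\ge 1/d$.
Theirs is the only proof in this generality that we know of. It rests on two
covering lemmas, one for images and one for inverse images. To apply the
second, they quote an estimate for delayed hitting probabilities, which is
effective only when $Hd>1$. The critical case $Hd=1$ takes a further
argument: the process is subordinated, the transition estimates are derived
again for the new process, and a theorem of Hawkes \cite{H2} on stable
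subordinators leads back to $X$.

The purpose of this paper is to replace all of these steps by a single
covering principle, Lemma \ref{lem:cover}. We cover space-time by boxes and
show that the graph of $X$ meets few boxes in any row or column. The reason
is the same in both directions: a path that enters a box has a fixed positive
chance of being nearby at the deterministic time when the box ends. In a
column these chances add up to a constant, and in a row they are dominated by
a harmonic sum. The principle is proved in Section 2. In Section 3 we deduce
the theorem of \cite{SXXZ}, for both dimensions and under weaker hypotheses.
Section 4 has two examples.

The ingredients have well-known sources. Bounding the number of visits to a
small ball through high moments is the idea of Kaufman \cite{K}, and the
ordering of times that we use for this is the one behind Kac's moment formula
(see \cite{FP}). Passing from an entrance time to a fixed later time is the
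device of the L\'evy--Ottaviani inequality. A related first moment bound for
the number of cubes hit by a path is due to Pruitt and Taylor \cite{PrT}; see
\cite{LX} for Markov processes. Closest to our treatment of the critical case
is Lemma 2.2 of Song, Xiao and Yang \cite{SXY}, which also lets the number of
covering sets grow like a power of the scale (see also \cite{PXY}). That
lemma concerns inverse images under real stable processes, and its proof uses
independent increments, exact scaling and Port's asymptotics for hitting
times. The passage from coverings to dimensions is standard; Zhan \cite{Z}
gives a recent formulation for H\"older maps. What we add is the common
treatment of rows and columns, which needs neither a maximal inequality nor a
hitting estimate as input.

Throughout, $X=\{X(t),t\in\R_+,\PP^x\}$ is a time-homogeneous Markov process
in $\R^d$ with almost surely right continuous paths, natural filtration
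$(\F_t)$ and transition function $P$. Thus
\[
\PP^x\{X(s+t)\in A\mid\F_s\}=P(t,X(s),A).
\]
The strong Markov property, which is assumed in \cite{SXXZ}, is not needed.
Balls $B(x,r)$ are open. The letter $C$ stands for finite constants that may
change from line to line but do not depend on the scale.

\section{The covering principle}

Fix $\gamma>0$ and an integer $T\ge1$, and put $W_T=[0,T)\times[-T,T]^d$. For
$n\ge1$ we write $h=2^{-n}$ and consider the overlapping open cubes and their
doubles
\[
Q=h^\gamma\big(z+(-1,1)^d\big),\qquad Q^*=h^\gamma\big(z+(-2,2)^d\big),
\qquad z\in\mathbb Z^d .
\]
No point lies in more than $4^d$ of the cubes $Q^*$, and
\begin{equation}\label{eq:geom}
B(y,h^\gamma)\subseteq Q^*\subseteq B(y,3\sqrt d\,h^\gamma)
\quad\text{for all } y\in Q.
\end{equation}
A \emph{box} of level $n$ is a set $R=[(j-1)h,jh)\times Q$, where
$j\in\{1,\dots,T/h\}$ and $Q$ meets $[-T,T]^d$. We write $e_R=jh$ for its end
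time and $Q_R$ for its cube. The boxes cover $W_T$, and there are at most
$Ch^{-1-\gamma d}$ of them. The boxes with a given end time form a
\emph{column}, and those with a given cube form a \emph{row}.

The next lemma contains all the probability in the proof.

\begin{lemma}\label{lem:cover}
Let $\delta>0$. Suppose there are positive constants $K_1,K_2$ such that, for
all large $n$ and all $y\in\R^d$,
\begin{align}
P\big(t,y,B(y,h^\gamma)\big)&\ge K_1 &&\text{for } 0<t\le h,\label{eq:stay}\\
P\big(t,y,B(y,3\sqrt d\,h^\gamma)\big)&\le K_2\,h^{1-\delta}/t
&&\text{for } 0<t\le T.\label{eq:leave}
\end{align}
Then for every $x\in\R^d$, $\PP^x$-almost surely for all large $n$, the graph
$\{(t,X(t)):t\ge0\}$ meets at most $h^{-3\delta}$ boxes in each row and in
each column of level $n$.
\end{lemma}

\begin{proof}
Let $\LL$ be a row or a column of level $n$. We first observe $X$ only on a
finite set of times $S\subseteq[0,T)$. With $\min\emptyset=\infty$, put
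\[
\tau_R=\min\{t\in S:(t,X(t))\in R\},\qquad
N_s=\#\{R\in\LL: s\le\tau_R<\infty\}.
\]
We claim that, once $n$ exceeds a bound independent of $\LL$ and $S$,
\begin{equation}\label{eq:first}
\E^x[N_s\mid\F_s]\le h^{-2\delta}\quad\text{on }\{\tau_{R'}=s\},
\qquad\text{for all } s\in S,\ R'\in\LL .
\end{equation}

Let $t\in S$. On the event $\{\tau_R=t\}\in\F_t$ we have $X(t)\in Q_R$ and
$0<e_R-t\le h$. By \eqref{eq:geom} and \eqref{eq:stay}, it follows that
$\PP^x\{X(e_R)\in Q_R^*\mid\F_t\}\ge K_1$ on this event. Hence, for $t\ge s$,
\[
K_1\,\PP^x\{\tau_R=t\mid\F_s\}\le
\PP^x\{\tau_R=t,\ X(e_R)\in Q_R^*\mid\F_s\}.
\]
Only boxes with $e_R>s$ contribute to $N_s$. Summing over these boxes and
over $t\ge s$ gives
\begin{equation}\label{eq:sum}
K_1\,\E^x[N_s\mid\F_s]\le
\sum_{R\in\LL,\ e_R>s}P\big(e_R-s,X(s),Q_R^*\big).
\end{equation}
If $\LL$ is a column, the times $e_R$ coincide, so the sum is at most $4^d$.
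If $\LL$ is a row, the cubes $Q_R$ coincide, and on $\{\tau_{R'}=s\}$ they
contain $X(s)$. The times $e_R-s$ then lie in $(0,T]$ and are spaced $h$
apart. We bound the earliest term by $1$ and the others by \eqref{eq:geom}
and \eqref{eq:leave}, and find that the sum is at most
\[
1+\sum_{i=1}^{T/h}\frac{K_2\,h^{1-\delta}}{ih}\le Ch^{-\delta}\log(1/h).
\]
In both cases \eqref{eq:first} follows.

Next let
\[
M_k=\sum_{R_1,\dots,R_k\in\LL}
\PP^x\{\tau_{R_1}\le\dots\le\tau_{R_k}<\infty\},
\]
where repetitions are allowed. Then $M_1\le\#\LL$. The event
$\{\tau_{R_1}\le\dots\le\tau_{R_k}=s\}$ belongs to $\F_s$, so
\eqref{eq:first} gives
\[
M_{k+1}=\sum_{R_1,\dots,R_k\in\LL}\ \sum_{s\in S}
\E^x\big[N_s;\ \tau_{R_1}\le\dots\le\tau_{R_k}=s\big]\le h^{-2\delta}M_k .
\]
Since any $k$ times can be arranged in nondecreasing order,
\begin{equation}\label{eq:moment}
\E^x[N_0^k]\le k!\,M_k\le k!\,h^{-2\delta k}\,\#\LL .
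\end{equation}

Now let $S$ increase to $\mathbb Q\cap[0,T)$. The cubes are open and the time
intervals are open on the right, so a right continuous path whose graph meets
a box does so at a rational time. Thus $N_0$ increases almost surely to the
number $N(\LL)$ of boxes of $\LL$ met by the graph, and the final bound in
\eqref{eq:moment} holds for $\E^x[N(\LL)^k]$. Each box lies in one row and
one column. By Markov's inequality,
\[
\sum_{\LL}\PP^x\{N(\LL)>h^{-3\delta}\}\le k!\,h^{\delta k}\sum_{\LL}\#\LL
\le C\,k!\,h^{\delta k-1-\gamma d}.
\]
For a fixed $k>(1+\gamma d)/\delta$ this is summable in $n$, and the
Borel--Cantelli lemma finishes the proof.
\end{proof}

Coverings are turned into dimension bounds by the following routine
deterministic fact. For $G\subseteq\R^p\times\R^q$ and $U\subseteq\R^p$, let
$G(U)=\{v:(u,v)\in G\text{ for some }u\in U\}$.

\begin{lemma}\label{lem:dim}
Let $G$ be bounded and let $\lambda,\mu,\kappa,K>0$. Suppose that, for all
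large $n$ and all $U$ of diameter at most $2^{-\lambda n}$, the set $G(U)$ is
covered by at most $K2^{\kappa n}$ sets of diameter at most $K2^{-\mu n}$.
Then, for $\dim=\dimh$ and for $\dim=\dimp$,
\[
\mu\dim G(A)\le\lambda\dim A+\kappa\quad\text{for all }A\subseteq\R^p .
\]
\end{lemma}

\begin{proof}
For $s>0$ write $s'=(\lambda s+\kappa)/\mu$. If $s>\dimh A$, then $A$ has
covers by sets $U_i$ of diameter at most $2^{-\lambda n_i}$, with
$\sum_i2^{-\lambda sn_i}\le1$ and $\min_i n_i$ as large as we please. The
covers of the sets $G(U_i)$ together cover $G(A)$, and
\[
\sum_i K2^{\kappa n_i}\big(K2^{-\mu n_i}\big)^{s'}\le K^{1+s'}.
\]
Hence $\dimh G(A)\le s'$.

If $A$ is bounded and $s>\dimb A$, then for all large $n$ at most
$2^{\lambda sn}$ sets of diameter at most $2^{-\lambda n}$ cover $A$. So at
most $K2^{\mu s'n}$ sets of diameter at most $K2^{-\mu n}$ cover $G(A)$, and
$\dimb G(A)\le s'$. This proves the inequality for $\dimb$. It passes to
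$\dimp$ because $G(\bigcup_iA_i)=\bigcup_iG(A_i)$ and, by
\cite[Chapter 3]{Fal},
\[
\dimp A=\inf\Big\{\sup_i\dimb A_i:\ A\subseteq\bigcup_{i=1}^\infty A_i,\
A_i\text{ bounded}\Big\}.\qedhere
\]
\end{proof}

\section{Main result}

Fix $H>0$. We begin by recalling the three conditions of \cite{SXXZ}.

\medskip
(A1) Each $\gamma\in(0,H)$ admits constants $C,\eta>0$ and $t_0\in(0,1)$ for
which
\[
\PP^x\Big\{\sup_{0\le s\le t}|X(s)-x|\ge t^\gamma\Big\}\le Ct^\eta
\qquad(x\in\R^d,\ 0<t\le t_0).
\]

(A2) For some sequence $J$ of pairs $(\ep,\zeta)\in\R_+^2$ tending to
$(0,0)$, each $(\ep,\zeta)\in J$ and each $T>0$ admit constants $C_1,C_2>0$
and $r_0\in(0,1]$ for which
\begin{align}
P(t,y,B(x,r))&\ge C_1\min\big\{1,(r/t^{H-\zeta})^{d+\ep}\big\},\label{eq:P1}\\
P(t,x,B(x,r))&\le C_2\min\big\{1,(r/t^{H+\zeta})^{d-\ep}\big\}\label{eq:P2}
\end{align}
whenever $0<r\le r_0$, $0<t\le T$ and $x,y\in\R^d$ satisfy $|x-y|\le r$.

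\medskip
(A3) Condition (A2) holds, and \eqref{eq:P2} is valid for every $t>0$.

\medskip
Theorem 3.3 of \cite{SXXZ} assumes (A1), together with (A2) if $Hd>1$ and
with (A3) if $Hd=1$. We need only the following two conditions.

\medskip
(C1) Each $\gamma\in(0,H)$ admits constants $c,h_0>0$ for which
\[
P(t,x,B(x,h^\gamma))\ge c\qquad(x\in\R^d,\ 0<t\le h\le h_0).
\]

(C2) Condition (A2) holds with the lower bound \eqref{eq:P1} deleted.

\begin{proposition}\label{prop:C1}
Each of {\rm(A1)} and {\rm(A2)} implies {\rm(C1)}.
\end{proposition}

\begin{proof}
Let $0<t\le h$ with $h$ small. Under (A1) we have
$P(t,x,B(x,h^\gamma))\ge1-Ch^\eta\ge1/2$. Under (A2), take $T=1$ and
$(\ep,\zeta)\in J$ with $\zeta\le H-\gamma$. Then $t^{H-\zeta}\le h^\gamma$,
so \eqref{eq:P1} gives $P(t,x,B(x,h^\gamma))\ge C_1$.
\end{proof}

Thus (A2) alone implies both (C1) and (C2). The next theorem therefore
contains both cases of \cite[Theorem 3.3]{SXXZ}. It also shows that (A1) can
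be omitted there and that (A3) can be replaced by (A2).

\begin{theorem}\label{thm:main}
Suppose that $Hd\ge1$ and that $X$ satisfies {\rm(C1)} and {\rm(C2)}. Then
for every $x\in\R^d$, $\PP^x$-almost surely,
\begin{equation}\label{eq:main}
\dimh X(E)=\frac1H\dimh E\quad\text{and}\quad\dimp X(E)=\frac1H\dimp E
\quad\text{for all }E\subseteq\R_+ .
\end{equation}
\end{theorem}

\begin{proof}
Fix an integer $T\ge1$ and $\delta\in(0,1)$, and put $\gamma=(1-\delta/2)H$.

\smallskip
\emph{Part 1 (The hypotheses of Lemma \ref{lem:cover}).} Condition (C1) gives
\eqref{eq:stay}. The number $b=(1-\delta)/\gamma$ satisfies $0<b<1/H\le d$,
so some $(\ep,\zeta)\in J$ has $b\le d-\ep$ and $(H+\zeta)b\le1$. Note that
$\min\{1,v^{d-\ep}\}\le v^b$ for all $v>0$. Hence, for large $n$ and
$0<t\le T$, the bound \eqref{eq:P2} yields
\[
P\big(t,y,B(y,3\sqrt d\,h^\gamma)\big)\le C\,h^{\gamma b}\,t^{-(H+\zeta)b}
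\le CT\,h^{1-\delta}/t .
\]
This is \eqref{eq:leave}.

\smallskip
\emph{Part 2 (The dimensions).} Take a path for which the conclusion of Lemma
\ref{lem:cover} holds, and let $G$ be the part of its graph in $W_T$. A set
of times of diameter at most $h$ meets at most two of the intervals
$[(j-1)h,jh)$. A subset of $\R^d$ of diameter at most $h^\gamma$ meets at
most $3^d$ of the cubes $Q$. By the bound for columns, Lemma \ref{lem:dim}
therefore applies to $G$ with $(\lambda,\mu,\kappa)=(1,\gamma,3\delta)$. By
the bound for rows, it applies to $G'=\{(y,t):(t,y)\in G\}$ with
$(\lambda,\mu,\kappa)=(\gamma,1,3\delta)$.

For $E\subseteq\R_+$ put $E_T=\{t\in E:(t,X(t))\in W_T\}$. Then
$G(E_T)=X(E_T)$ and $E_T\subseteq G'(X(E_T))$. So, for either dimension,
\[
\big|\gamma\dim X(E_T)-\dim E_T\big|\le3\delta
\quad\text{for all }E\subseteq\R_+ .
\]
Almost surely this holds for all integers $T\ge1$ and all
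$\delta\in\{\frac12,\frac13,\dots\}$ at once. As $\delta\to0$ we have
$\gamma\to H$, so $H\dim X(E_T)=\dim E_T$. Finally, $E=\bigcup_TE_T$ and
$X(E)=\bigcup_TX(E_T)$, and both dimensions are countably stable. This proves
\eqref{eq:main}.
\end{proof}

\section{Examples}

We illustrate the weaker hypotheses on two of the classes considered in
\cite[Section 4]{SXXZ}.

\subsection{Self-similar Markov processes}
Recall that $X$ is $H$-self-similar if
$P(t,x,A)=P(1,t^{-H}x,t^{-H}A)$ for all $t>0$, $x\in\R^d$ and Borel sets $A$.

\begin{corollary}
Let $X$ be $H$-self-similar with $Hd\ge1$. Suppose that
$\inf_xP(1,x,B(x,a))>0$ for some $a>0$. Suppose also that for each small
$\ep>0$ there is a constant $C$ with $P(1,x,B(x,r))\le Cr^{d-\ep}$ for all
$x\in\R^d$ and $r>0$. Then \eqref{eq:main} holds $\PP^x$-almost surely for
every $x$.
\end{corollary}

\begin{proof}
With $x'=t^{-H}x$ we have $P(t,x,B(x,r))=P(1,x',B(x',rt^{-H}))$. This gives
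(C2) with $\zeta=0$. It also gives (C1), since
$h^\gamma t^{-H}\ge h^{\gamma-H}\ge a$ when $t\le h$ and $h$ is small.
\end{proof}

In particular, the tail condition (B1) of \cite[Theorem 4.1]{SXXZ} is
unnecessary. The corollary covers all strictly $\alpha$-stable L\'evy
processes with $\alpha\le d$ whose law at time $1$ has a bounded density.
Among them are the critical examples of planar Brownian motion and the
symmetric Cauchy process on the line.

\subsection{Non-symmetric stable-type processes}
For these processes a short-time upper bound on the heat kernel is enough.

\begin{corollary}
Let $0<\alpha\le d$, and suppose that $X$ has a transition density with
\begin{equation}\label{eq:hk}
p(t,x,y)\le C\min\big\{t^{-d/\alpha},\ t|x-y|^{-d-\alpha}\big\}
\qquad(x,y\in\R^d,\ 0<t\le1).
\end{equation}
Then \eqref{eq:main} holds with $H=1/\alpha$, $\PP^x$-almost surely for every
$x$.
\end{corollary}

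\begin{proof}
For $\gamma<1/\alpha$ and $t\le h\le1$, integrating the second bound in
\eqref{eq:hk} outside $B(x,h^\gamma)$ gives
$P(t,x,B(x,h^\gamma))\ge1-Ch^{1-\gamma\alpha}$. Hence (C1) holds. The first
bound and the Chapman--Kolmogorov equation give
$P(t,x,B(x,r))\le Cr^d\min\{t,1\}^{-d/\alpha}$ for all $t>0$. Hence (C2)
holds with $\ep=\zeta=0$.
\end{proof}

Chen and Zhang \cite[Theorem 1.1]{CZ} proved \eqref{eq:hk} for the
conservative Feller process generated by
\[
f\longmapsto\mathrm{p.v.}\int_{\R^d}\big(f(x+z)-f(x)\big)
\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,dz,\qquad 0<\alpha<2 .
\]
Here $\kappa$ is measurable, lies between two positive constants, is even in
$z$, and is H\"older continuous in $x$ uniformly in $z$. The corollary thus
applies to these processes whenever $\alpha\le d$. This includes the critical
case $\alpha=d=1$, which is left out in \cite[Section 4.4]{SXXZ} because (A3)
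asks for an estimate at all times.

\end{document}
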